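\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Mod{\operatorname{Mod}}
\def\minTL{\mathcal L}
\def\T{\mathcal T}
\let\phi\varphi

\begin{document}

\title[Normal generation and translation lengths]
{Normal generation of mapping class groups\\ and translation lengths on curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-Anosov map of a closed surface of genus $g\ge3$ is known to normally generate the mapping class group if its stretch factor is at most $\sqrt2$.
We show that the same conclusion holds if its asymptotic translation length on the curve graph is at most $1/(234(g-1))$.
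This answers a question of Baik, Kin, Shin and Wu, and the order $1/g$ is optimal.
The proof determines the reciprocal of the translation length, up to an error linear in $g$, from the return times of one Markov rectangle.
We also prove their conjecture that all but finitely many fibrations of a closed hyperbolic $3$-manifold have normally generating monodromy.

\medskip\noindent
{\em Keywords\/}: Mapping class groups, curve graphs, translation lengths, normal generators.\\
{\em 2020 Mathematics Subject Classification\/}: Primary 57K20; Secondary 20F65, 37E30
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_g$ be a closed connected oriented surface of genus $g\ge3$, and let $\Mod(S)$ be its mapping class group.
An element of $\Mod(S)$ is a \emph{normal generator} if it lies in no proper normal subgroup.
The \emph{curve graph} $\mathcal C(S)$ has one vertex for each isotopy class of essential simple closed curves, and an edge for each pair of distinct classes with disjoint representatives.
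We write $d$ for its graph metric.

\begin{definition}[asymptotic translation length]
For $\phi\in\Mod(S)$ and any vertex $c$ of $\mathcal C(S)$, put
$$
\tau(\phi)=\lim_{m\to\infty}\frac{d(c,\phi^m(c))}{m}.
$$
For a subgroup $G$ of $\Mod(S)$, let $\minTL(G)$ be the infimum of $\tau(\phi)$ over the pseudo-Anosov elements $\phi\in G$.
\end{definition}

Masur and Minsky~\cite{MM99} proved that $\tau$ is positive on pseudo-Anosov elements.
Gadre and Tsai~\cite{GT11} found the order of $\minTL$ for the whole group, and Baik and Shin~\cite{BS20} found it for the Torelli group $\mathcal I_g$:
$$
\minTL(\Mod(S_g))\asymp\frac1{g^2},\qquad \minTL(\mathcal I_g)\asymp\frac1g .
$$
Here $\asymp$ means that the ratio of the two sides lies between positive constants.
Thus the slowest pseudo-Anosov elements avoid the Torelli group when $g$ is large.
If speed is measured by the stretch factor, then slow elements avoid every proper normal subgroup, by a theorem of Lanier and Margalit.

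\begin{theorem}[\cite{LM22}]\label{thm:LM}
A pseudo-Anosov element of $\Mod(S)$ with stretch factor at most $\sqrt2$ is a normal generator.
\end{theorem}

Baik, Kin, Shin and Wu~\cite{BKSW23} asked for the analogue on the curve graph: is there a constant $C>0$ such that every pseudo-Anosov element with $\tau(\phi)\le C/g$ is a normal generator?
Baik, Kim and Wu~\cite{BKW} studied this question further.
They constructed pseudo-Anosov elements outside $\mathcal I_g$ which have $\tau=O(1/g)$ and are not normal generators.
They also proved a lower bound of order $1/(g(2g-k+1))$ for elements fixing a $k$-dimensional subspace of homology.
An element of a proper normal subgroup, however, need not fix any nonzero homology class.

Our main result answers the question affirmatively.

\medskip\noindent
\textbf{Theorem A} (Theorem~\ref{thm:A})\ \
\emph{Let $g\ge3$ and let $\phi\in\Mod(S_g)$ be pseudo-Anosov. If
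$$
\tau(\phi)\le\frac1{234(g-1)},
$$
then $\phi$ is a normal generator of\/ $\Mod(S_g)$.}

\medskip
The Torelli group shows that the order $1/g$ cannot be improved; we have not optimized the constant.
It follows that $\minTL(G)\asymp1/g$ for every proper normal subgroup $G$ containing $\mathcal I_g$, for instance for the congruence subgroups of all levels (Corollary~\ref{cor:A}).

Baik, Kin, Shin and Wu also conjectured that, in a fibered cone of a closed hyperbolic $3$-manifold, all but finitely many primitive classes have normally generating monodromy.
They proved this for each two-dimensional slice of the cone~\cite{BKSW23}.
We prove the whole conjecture.

\medskip\noindent
\textbf{Theorem B} (Theorem~\ref{thm:B})\ \
\emph{Let $M$ be a closed orientable hyperbolic $3$-manifold.
For all but finitely many primitive fibered classes in $H^1(M;\Z)$, the monodromy is a normal generator of the mapping class group of the fiber.}

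\medskip
The following subsections describe the argument and the origins of its ingredients.

\subsection{Idea for the normal generation}
Theorem A has a parallel in the work of E.-K.~Lee and S.-J.~Lee~\cite{LL22} on right-angled Artin groups.
They improved the lower bound for translation lengths on the extension graph from inverse quadratic to inverse linear in the number of generators.
Their study of prefixes of powers~\cite[\S5]{LL22} shows that slow progress of powers forces disjoint commutation: if a high power of a cyclically reduced loxodromic element has star length two, then the element decomposes into many pieces, and nonconsecutive pieces have disjoint, commuting supports.

A similar principle holds on surfaces, though none of their statements is needed.
If the powers of $\phi$ progress slowly in $\mathcal C(S)$, then many of them move one fixed subsurface $U$ off itself, so that mapping classes supported in $U$ commute with their conjugates.
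In a proper normal subgroup this can happen only in a very restricted way.

\subsection{Markov partitions}
In \S\ref{sec:markov} we recall a standard construction~\cite{FLP} of a Markov partition, with at most $18(g-1)$ rectangles.
Walks in its transition graph loosely resemble prefixes of powers.

\subsection{Asymptotic translation length}
In \S\ref{sec:tl} we bound $1/\tau(\phi)$ by the time needed for every rectangle to cross every other three times.
This is a flat version of the train track nesting arguments in~\cite{MM99,GT11,GHKL13}.

\subsection{Return times}
The times at which a rectangle meets itself form an additive semigroup.
In \S\ref{sec:return} we show that each large integer missing from it gives a power of $\phi$ that displaces $U$.
As a result, the largest missing integer differs from $1/\tau(\phi)$ by at most $108(g-1)$ (Theorem~\ref{thm:F}).
Frobenius numbers were used earlier by Strenner~\cite{Str23} for translation lengths on arc complexes.

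\subsection{Displaced subsurfaces}
In \S\ref{sec:disp} we show that if $\phi$ is not a normal generator, then the exponents of all powers displacing $U$ have the same parity.
This rests on the well-suited curve criterion of~\cite{LM22}.
It replaces the Lefschetz fixed point argument used for the Torelli group in~\cite{BS20}.

\subsection{Proof of the normal generation}
Theorems A and B are proved in \S\ref{sec:proof}.
For Theorem B the displaced curves come from Agol's veering triangulation~\cite{Ago11}, in which the monodromy carries all but boundedly many triangles of the fiber to triangles.
A similar observation about rectangles underlies~\cite{FLM11}.

\subsection{Conventions and notations}
Homeomorphisms preserve orientation and act on the left.
A \emph{curve} is an essential simple closed curve.
We write $i(a,b)$ for the geometric intersection number.
For oriented curves, $[a]\in H_1(S;\Z)$ is the homology class and $a\cdot b$ is the algebraic intersection number.
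A homeomorphism $f$ \emph{displaces} a set $U$ if $f(U)\cap U=\emptyset$.
The letter $\phi$ always denotes a pseudo-Anosov homeomorphism or its mapping class.
No nonzero power of $\phi$ preserves the isotopy class of a curve.

\section{Markov partitions}\label{sec:markov}

This section sets up the rectangles used in the proof of Theorem A.
We use the following standard facts~\cite{FLP}.

The surface has a singular Euclidean metric in which $\phi$ multiplies horizontal lengths by $\lambda>1$ and vertical lengths by $\lambda^{-1}$.
A singular point has cone angle $k\pi$ for some $k\ge3$, and emits $k$ horizontal and $k$ vertical \emph{separatrices}.
The numbers $k-2$ add up to $4g-4$.
Hence there are at most $4(g-1)$ singular points, and the total number $P$ of horizontal separatrices is at most $12(g-1)$.

A \emph{saddle connection} is a straight segment with singular endpoints and no singular point in its interior.
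There are no horizontal or vertical saddle connections, and no closed horizontal or vertical leaves.
Every separatrix is dense, and $\phi$ is topologically mixing.
The universal cover of $S$ is a CAT(0) plane, equivariantly quasi-isometric to the hyperbolic plane.

\begin{lemma}\label{lem:rect}
There are sets $H$ and $V$, consisting of one compact initial segment of each horizontal and of each vertical separatrix respectively, with the following properties.
\begin{enumerate}
\item[(i)] $H\subset\phi(H)$ and $\phi(V)\subset V$.
\item[(ii)] The endpoints of the segments of\/ $V$ lie in $H$.
\item[(iii)] The components of $S\setminus(H\cup V)$ are open Euclidean rectangles $R_1,\ldots,R_N$, where $2\le N\le18(g-1)$. Every quadrant at a singular point is a corner of one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0$ consist of the initial segments of length $\epsilon$ of the vertical separatrices.
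By avoiding countably many values of $\epsilon$, we arrange that their far endpoints lie on no horizontal separatrix.
Follow each horizontal separatrix from its singular point until it next meets $V_0$; this gives $H$.
Prolong each segment of $V_0$ until it next meets $H$; this gives $V$.
Then (ii) holds.

\smallskip
(i)\ \ The preimage of a segment of $H$ follows a separatrix until it meets $\phi^{-1}(V_0)$.
Since $\phi^{-1}(V_0)\supset V_0$, this preimage lies in $H$.
A segment of $V$ ends at the first point of $H$ beyond length $\epsilon$.
Its image ends at the first point of $\phi(H)\supset H$ beyond length $\epsilon/\lambda$, so it lies in $V$.

\smallskip
(iii)\ \ Away from the singular points, $H$ and $V$ meet exactly at the far endpoints of their $2P$ segments.
Each of these points is a T-junction and gives two right-angled corners.
The singular points give another $2P$ right-angled corners, and there are no other corners.

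The metric completion of a complementary component is a compact flat surface with boundary.
It has a corner, since there is no closed leaf.
By the Gauss--Bonnet formula it is a disk with four corners, hence a rectangle.
Therefore $4N=6P$, which gives the bounds on $N$.
\end{proof}

A \emph{strip} of $R_j$ is an open subrectangle having the full width of $R_j$.

\begin{lemma}\label{lem:strip}
For $m\ge0$, the set $V$ cuts $\phi^m(R_i)$ from top to bottom into strips of the rectangles $R_1,\ldots,R_N$.
Let $A_{ij}$ be the number of strips of $R_j$ obtained in this way when $m=1$.
Then the corresponding number for general $m$ is $(A^m)_{ij}$, and it is positive for all large $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rect}(i), the open rectangle $\phi^m(R_i)$ misses $H$, and its vertical sides lie in $V$.
By Lemma~\ref{lem:rect}(ii), each component of $V\cap\phi^m(R_i)$ spans its full height.
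Each resulting piece lies in some $R_j$ and has its vertical sides in $V$, so it is a strip.

The image of a strip of $R_l$ has the full width of $\phi(R_l)$, so it yields $A_{lj}$ strips of $R_j$.
Since $\phi(V)\subset V$, the count follows by induction.
Positivity follows from topological mixing.
\end{proof}

\begin{definition}[transition graph]
The \emph{transition graph} is the directed graph with vertices $R_1,\ldots,R_N$ and with $A_{ij}$ edges from $R_i$ to $R_j$.
\end{definition}

Thus $(A^m)_{ij}$ counts directed walks of length $m$.
The graph is strongly connected, so any vertex can be reached from any other by a walk of length at most $N-1$.

\section{Asymptotic translation length}\label{sec:tl}

Here we bound $\tau(\phi)$ from below by constructing a Lipschitz function on $\mathcal C(S)$ which $\phi$ shifts by one.

The closed geodesics homotopic to a curve $c$ either consist of a single geodesic or fill a flat cylinder.
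The single geodesic in the first case, and the two boundary geodesics in the second, are concatenations of saddle connections.
Let $\mathcal S(c)$ be the finite nonempty set of saddle connections which occur in them.
Then $\mathcal S(\phi(c))=\phi(\mathcal S(c))$.

\begin{lemma}\label{lem:cross}
If a member of $\mathcal S(c)$ and a member of $\mathcal S(c')$ cross transversely at a nonsingular point, then $i(c,c')>0$.
\end{lemma}

\begin{proof}
Lift the two closed geodesics to lines in the universal cover which cross at a lift of this point.
Geodesic segments in a CAT(0) space are unique, so the lines meet nowhere else.
They are axes of deck transformations.
If they shared one endpoint at infinity, they would share both and be parallel, which is impossible for distinct lines that meet.
Hence their endpoints are linked, and $i(c,c')>0$.
\end{proof}

\begin{definition}[wide, tall]
A \emph{horizontal traversal} of a rectangle is a straight segment which joins its two vertical sides and has its interior in the open rectangle.
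A \emph{vertical traversal} is defined in the same way using the horizontal sides.
Corners are allowed as endpoints.
A curve $c$ is \emph{wide} (resp.\ \emph{tall}) if some member of $\mathcal S(c)$ contains a horizontal (resp.\ vertical) traversal of some $R_j$.
\end{definition}

\begin{proposition}\label{pro:lower}
Let $e\ge1$ be an integer such that every entry of $A^m$ is at least $3$ for all $m\ge e$.
Then $\tau(\phi)\ge1/e$.
\end{proposition}

\begin{proof}
Let $\mu_j$ be the height of $R_j$ divided by its width.
In absolute value, the slope of a horizontal traversal of $R_j$ is at most $\mu_j$, and that of a vertical traversal is at least $\mu_j$.

\medskip\noindent
\textbf{Claim 1.}\ \ Every curve is wide or tall.

\begin{proof}[Proof of Claim 1]
A saddle connection leaves its initial point into an open quadrant, hence enters some $R_j$ through a corner.
There is no singular point in $R_j$, so it continues to one of the two sides not containing that corner.
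\end{proof}

\noindent
\textbf{Claim 2.}\ \ If $c$ is wide, $c'$ is tall and $m\ge e$, then $i(\phi^m(c),c')>0$.

\begin{proof}[Proof of Claim 2]
Let $\sigma$ be a horizontal traversal of $R_i$ given by $c$, and let $\sigma'$ be a vertical traversal of $R_j$ given by $c'$.
By Lemma~\ref{lem:strip}, $\phi^m(\sigma)$ contains horizontal traversals of three disjoint strips of $R_j$.
Let $\sigma''$ be the one in the middle strip.
It meets $\sigma'$ at a point lying on neither horizontal side of $R_j$.
That point is interior to $\sigma'$, so it lies in $R_j$ and is nonsingular.
The slope of $\sigma''$ is strictly less than $\mu_j$ in absolute value, so the crossing is transverse.
Now apply Lemma~\ref{lem:cross}.
\end{proof}

The map $\phi^k$ multiplies slopes by $\lambda^{-2k}$.
Hence $\phi^k(c)$ is not wide when $k$ is very negative.
When $k$ is very positive it is not tall, so it is wide by Claim 1.
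We may therefore define
$$
t(c)=\min\{k\in\Z:\phi^k(c)\text{ is wide}\},
$$
and then $t(\phi(c))=t(c)-1$.

Let $c$ and $c'$ be disjoint.
The curve $\phi^{t(c)}(c)$ is wide, and $\phi^{t(c')-1}(c')$ is tall by Claim 1.
If $m=t(c')-1-t(c)$ were at least $e$, Claim 2 would give $i(c,c')>0$.
Thus $t(c')-t(c)\le e$, and by symmetry $t$ is $e$-Lipschitz on $\mathcal C(S)$.
It follows that $d(c,\phi^m(c))\ge m/e$ for every $m\ge1$.
\end{proof}

\section{Return times}\label{sec:return}

The aim of this section is to find a subsurface which is displaced by many powers of $\phi$ whenever $\tau(\phi)$ is small.

Some vertex of the transition graph has two outgoing edges.
Otherwise each row of each $A^m$ would have only one nonzero entry, contrary to Lemma~\ref{lem:strip}.
Number the rectangles so that $R=R_1$ is such a vertex.
Extend two of its outgoing edges to closed walks $\alpha$ and $\beta$ at $R$, of lengths $p,q\le N$, and put
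$$
s=2p+q\le3N .
$$

\begin{definition}[return time, gap]
The set of \emph{return times} is
$$
\Sigma=\{m\ge0:\phi^m(R)\cap R\ne\emptyset\}=\{m\ge0:(A^m)_{11}>0\}.
$$
A \emph{gap} is a nonnegative integer not in $\Sigma$.
Let $F$ be the largest gap, with $F=-1$ if there is none.
\end{definition}

The set $\Sigma$ contains $0$, $p$ and $q$, and it is closed under addition.
There are only finitely many gaps by Lemma~\ref{lem:strip}.

\begin{lemma}\label{lem:walk}
The transition graph has the following properties.
\begin{enumerate}
\item[(i)] $(A^{p+q})_{11}\ge2$ and $(A^s)_{11}\ge3$.
\item[(ii)] Every entry of $A^m$ is at least $3$ for all $m\ge F+5N$.
\item[(iii)] $\Sigma$ contains an odd number less than $2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ The walks $\alpha$ and $\beta$ begin with different edges.
Hence $\alpha\beta\ne\beta\alpha$, and the walks $\alpha\alpha\beta$, $\alpha\beta\alpha$, $\beta\alpha\alpha$ are distinct.

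\smallskip
(ii)\ \ Choose walks from $R_i$ to $R$ and from $R$ to $R_j$, of total length $l\le2N-2$.
Then $m-l-s>F$, so there is a closed walk of length $m-l-s$ at $R$.
Inserting it, followed by one of the three walks of length $s$, gives three walks of length $m$ from $R_i$ to $R_j$.

\smallskip
(iii)\ \ Form the graph on the $2N$ pairs $(R_i,\delta)$, $\delta\in\Z/2$, in which each edge of the transition graph changes $\delta$.
Since $\Sigma$ contains all large odd numbers, there is a walk from $(R,0)$ to $(R,1)$.
A shortest one has odd length less than $2N$.
\end{proof}

\begin{proposition}\label{pro:U}
There is a connected open set $U\subset S$ such that
\begin{enumerate}
\item[(i)] $U$ contains two non-isotopic curves;
\item[(ii)] $\phi^{m-s}$ displaces $U$ for every gap $m\ge2s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I=\{0,\,p,\,p+q,\,s\}\subset\Sigma$, and put
$$
U=\bigcup_{a\in I}\phi^a(R).
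$$
Each of these four open rectangles meets $R$, so $U$ is connected.

\smallskip
(i)\ \ Let $h$ be the horizontal midline of $\phi^{p+q}(R)$ and $v$ the vertical midline of $R$.
They cross at least twice by Lemma~\ref{lem:walk}(i).
Take two crossings which are consecutive along $h$.
The segments of $h$ and $v$ between them form a simple closed curve $c\subset R\cup\phi^{p+q}(R)$.
If $c$ were null-homotopic, these segments would lift to distinct geodesics with the same endpoints in a CAT(0) space.
So $c$ is essential.
The curve $\phi^p(c)$ lies in $\phi^p(R)\cup\phi^s(R)\subset U$, and it is not isotopic to $c$.

\smallskip
(ii)\ \ Let $m\ge2s$, and suppose that $\phi^{m-s+a}(R)$ meets $\phi^b(R)$ for some $a,b\in I$.
The integer $m-s+a-b$ is nonnegative, so it belongs to $\Sigma$.
Both $s-a$ and $b$ belong to $I$.
Hence
$$
m=(m-s+a-b)+(s-a)+b\in\Sigma,
$$
and $m$ is not a gap.
\end{proof}

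\begin{theorem}\label{thm:F}
We have
$$
F-6N\le\frac1{\tau(\phi)}\le F+5N .
$$
In particular, $|\,1/\tau(\phi)-F\,|\le108(g-1)$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{pro:lower} and Lemma~\ref{lem:walk}(ii).
The lower bound is trivial if $F<2s$, because $2s\le6N$.
If $F\ge2s$, then $\phi^{F-s}$ displaces a curve by Proposition~\ref{pro:U}.
Hence $(F-s)\tau(\phi)=\tau(\phi^{F-s})\le1$, which gives $1/\tau(\phi)\ge F-3N$.
\end{proof}

\section{Displaced subsurfaces}\label{sec:disp}

We now examine how an element of a proper normal subgroup can displace a subsurface.
Our tool is the following case of the well-suited curve criterion.

\begin{lemma}[{\cite[\S2]{LM22}}]\label{lem:LM}
Let $g\ge3$ and $f\in\Mod(S_g)$.
If there is a nonseparating curve $c$ such that $i(c,f(c))=0$ and $f_*[c]\ne\pm[c]$, then $f$ is a normal generator.
\end{lemma}

A single displaced curve does not suffice, because it may be homologous to its image.
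This is the reason for having two curves in Proposition~\ref{pro:U}.

\begin{proposition}\label{pro:parity}
Let $U\subset S$ be a connected open set containing two non-isotopic curves.
If $\phi$ is not a normal generator, then all integers $j\ge1$ such that $\phi^j$ displaces $U$ have the same parity.
\end{proposition}

\begin{proof}
Fix a compact connected subsurface $Y\subset U$ containing the two curves.
Suppose that $f=\phi^j$ displaces $U$, where $j\ge1$.
The normal closure of $f$ lies in that of $\phi$, so $f$ is not a normal generator.

\medskip\noindent
\textbf{Claim 1.}\ \ Every curve $c\subset Y$ is nonseparating in $S$ and satisfies $f_*[c]=\pm[c]$.

\begin{proof}[Proof of Claim 1]
Suppose that $c$ separates $S$ into $X$ and $X'$, where $f(c)\subset X'$.
One side of $f(c)$ is contained in $X'$.
If this side were $f(X')$, the region between $c$ and $f(c)$ would have Euler characteristic zero, and $c$ would be isotopic to $f(c)$.
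Hence $f(X)\subset X'$.

Since $c$ is essential, $X$ contains curves $a$ and $b$ with $a\cdot b=1$.
The curve $f(a)$ is disjoint from both, so $f_*[a]\ne\pm[a]$.
This contradicts Lemma~\ref{lem:LM}.
Thus $c$ is nonseparating, and the same lemma gives $f_*[c]=\pm[c]$.
\end{proof}

\noindent
\textbf{Claim 2.}\ \ $Y$ contains a pair of pants $Q$ whose three boundary components are essential in $S$.

\begin{proof}[Proof of Claim 2]
If $Y$ had positive genus, it would contain curves $a$ and $b$ with $a\cdot b=1$.
Claim 1 would give $f(a)\cdot b=\pm1$, although $f(a)$ misses $Y$.
So $Y$ is planar.

An inessential boundary component of $Y$ bounds a disk in $S$.
This disk cannot contain $Y$, so it is a complementary component.
Adding all such disks to $Y$ gives a planar subsurface containing two non-isotopic curves, which is therefore neither a disk nor an annulus.
Hence $Y$ has at least three essential boundary components.

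Join two of them by an arc in $Y$, and let $Q$ be a regular neighborhood in $Y$ of the resulting union.
Suppose that the third boundary component of $Q$ bounded a disk in $S$.
The disk could not contain $Q$, so it would contain $Y\setminus Q$, and with it an essential boundary component of $Y$.
This is impossible.
\end{proof}

We fix $Q$ once and for all, independently of $j$.
Orient its boundary curves $c_1,c_2,c_3$ so that $Q$ lies on their left.

\medskip\noindent
\textbf{Claim 3.}\ \ $f_*[c_1]=-[c_1]$.

\begin{proof}[Proof of Claim 3]
By Claim 1, the classes $[c_l]$ are nonzero and primitive, and $f_*[c_l]=\epsilon_l[c_l]$ with $\epsilon_l=\pm1$.
Their sum is zero.
No two of them are proportional, since the third would then be zero or divisible by two.
The relation $\sum\epsilon_l[c_l]=0$ therefore forces $\epsilon_1=\epsilon_2=\epsilon_3$.

Assume that the common sign is $+1$.
For each $l$, the disjoint homologous curves $c_l$ and $f(c_l)$ cut $S$ into two pieces, and the piece on the left of $c_l$ is on the right of $f(c_l)$.
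This piece contains $Q$.
Since $f(Q)$ lies on the left of $f(c_l)$, it is contained in the other piece.
So $c_l\cup f(c_l)$ separates the interior of $Q$ from that of $f(Q)$, for each $l=1,2,3$.

On the other hand, there is an arc from $Q$ to $f(Q)$ whose interior misses both.
It starts on some $c_a$ and ends on some $f(c_b)$.
Choosing $l\notin\{a,b\}$ gives a contradiction.
\end{proof}

If both $\phi^j$ and $\phi^{j'}$ displace $U$, then Claim 3 yields
$$
(-1)^{j'}[c_1]=\phi_*^{jj'}[c_1]=(-1)^j[c_1].
$$
Since $[c_1]\ne0$, we conclude that $j\equiv j'\pmod2$.
\end{proof}

\section{Normal generation of $\Mod(S)$}\label{sec:proof}

This section contains the proofs of the two main theorems, which we restate.

\begin{theorem}\label{thm:A}
Let $g\ge3$ and let $\phi\in\Mod(S_g)$ be pseudo-Anosov.
If $\tau(\phi)\le1/(234(g-1))$, then $\phi$ is a normal generator.
\end{theorem}

\begin{theorem}\label{thm:B}
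Let $M$ be a closed orientable hyperbolic $3$-manifold.
For all but finitely many primitive fibered classes in $H^1(M;\Z)$, the monodromy is a normal generator of the mapping class group of the fiber.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\phi$ is not a normal generator, and use the notation of \S\ref{sec:return}.
By Lemma~\ref{lem:walk}(iii), there is an odd number $w\in\Sigma$ with $w<2N$.

Assume that $F\ge2s+w$.
Since $\Sigma$ is closed under addition, $F-w$ is a gap as well as $F$.
By Proposition~\ref{pro:U}, both $\phi^{F-s}$ and $\phi^{F-w-s}$ displace $U$.
The two exponents are positive and have opposite parities, contrary to Proposition~\ref{pro:parity}.

Therefore $F<2s+w<8N$, and Theorem~\ref{thm:F} gives
\[
\frac1{\tau(\phi)}\le F+5N<13N\le234(g-1).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:A}
Every proper normal subgroup $G$ of\/ $\Mod(S_g)$ satisfies $\minTL(G)\ge1/(234(g-1))$.
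If moreover $G\supset\mathcal I_g$, then $\minTL(G)\asymp1/g$, with constants independent of $G$.
This applies to the kernel of the action on $H_1(S_g;\Z/m)$ for every $m\ge2$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:A}.
If $G\supset\mathcal I_g$, then $\minTL(G)\le\minTL(\mathcal I_g)$, and the latter is $O(1/g)$ by~\cite{BS20}.
\end{proof}

We turn to Theorem~\ref{thm:B}.
A \emph{flat triangulation} for $\phi$ is a decomposition of $S$ into Euclidean triangles whose vertices are the singular points and whose edges are saddle connections.
It need not be simplicial.
The image of a flat triangulation under $\phi$ is again one.
A \emph{flip} replaces the common edge of two triangles by the other diagonal of their union.

\begin{proposition}\label{pro:flip}
There is an absolute constant $\kappa>0$ with the following property.
Let $g\ge3$, and let $\T$ be a flat triangulation for $\phi$ such that $\phi(\T)$ is obtained from $\T$ by at most $T$ flips.
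If\/ $T\le\kappa g/(\log g)^2$, then $\phi$ is a normal generator.
\end{proposition}

\begin{proof}
Put
$$
L=2\lfloor101\log(12g)\rfloor+1,\qquad J=2L^2+1 .
$$
Since $J=O((\log g)^2)$, we can choose $\kappa$ so that the hypothesis implies $6TJ\le g/2$.

If there are $n$ singular points, then $\T$ has $4g-4+2n<12g$ triangles.
Call a triangle $D$ of $\T$ \emph{good} if $\phi^j(D)$ is a triangle of $\T$ for all $0\le j\le J$.
Each flip changes two triangles, so at most $2T$ triangles of $\T$ have their image outside $\T$.
A triangle which is not good is sent to one of these by some $\phi^j$ with $0\le j<J$.
Hence all but at most $2TJ$ triangles are good.

Let $\Theta\subset S$ be the trivalent graph dual to $\T$.
We identify its vertices with the triangles.

\medskip\noindent
\textbf{Claim 1.}\ \ There are embedded cycles $a$ and $b$ in $\Theta$ with $a\cdot b\ne0$, each having at most $L$ vertices, all of which are good.

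\begin{proof}[Proof of Claim 1]
First delete all edges incident to vertices which are not good.
This removes at most $6TJ\le g/2$ edges.

Next we apply the ball growing method of~\cite{Awe85}.
Choose a vertex, and let $B_\rho$ be the set of vertices within distance $\rho$ of it in the current graph.
Take the least $\rho\ge0$ with $|B_{\rho+1}|\le1.01\,|B_\rho|$.
Then $1.01^\rho\le|B_\rho|<12g$, so $2\rho+1\le L$.
Delete the edges leaving $B_\rho$; there are at most $3|B_{\rho+1}\setminus B_\rho|\le0.03\,|B_\rho|$ of them.
Set $B_\rho$ aside, and repeat with the remaining vertices until none is left.
These steps remove at most $0.36g$ edges.

We obtain a subgraph $\Theta'$ which lacks fewer than $g$ edges of $\Theta$.
Each of its components has a rooted spanning tree of depth at most $(L-1)/2$.

The map $H_1(\Theta;\mathbb Q)\to H_1(S;\mathbb Q)$ is onto, so the intersection form of $S$ pulls back to a form of rank $2g$.
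Deleting an edge restricts the form to a subspace of codimension at most one, which lowers its rank by at most two.
Hence the form is nonzero on $H_1(\Theta';\mathbb Q)$.
This space is spanned by the fundamental cycles of the spanning trees, so two of these cycles have nonzero algebraic intersection.
They are embedded and have at most $L$ vertices each.
Their vertices are good, because all other vertices are isolated in $\Theta'$.
\end{proof}

\noindent
\textbf{Claim 2.}\ \ For some $1\le j\le J$, the curve $\phi^j(a)$ is disjoint from $a\cup b$.

\begin{proof}[Proof of Claim 2]
Let $D$ be a triangle on $a$ and $D'$ a triangle on $a\cup b$.
At most one integer $j$ satisfies $\phi^j(D)=D'$, because $\phi^j$ multiplies widths by $\lambda^j$.
There are at most $2L^2<J$ such pairs $(D,D')$.
So for some $1\le j\le J$, the triangles through which $\phi^j(a)$ passes are triangles of $\T$ different from all those on $a\cup b$.
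The curves avoid the singular points, and a curve crossing an edge passes through both adjacent triangles.
Therefore $\phi^j(a)$ misses $a\cup b$.
\end{proof}

Since $a\cdot b\ne0$ and $\phi^j(a)\cdot b=0$, the curve $a$ is nonseparating and $\phi^j_*[a]\ne\pm[a]$.
By Lemma~\ref{lem:LM}, $\phi^j$ is a normal generator, and hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use three known results.
\begin{enumerate}
\item[(i)]
The Thurston norm on $H^1(M;\mathbb R)$ is a norm.
The fibered classes are the integral points in the cones over finitely many open faces of its unit ball, and a primitive fibered class with fiber of genus $g$ has norm $2g-2$~\cite{Thu86}.
\item[(ii)]
The monodromies in one such cone are pseudo-Anosov and, by a theorem of Fried, are first return maps of a single flow~\cite[Expos\'e 14]{FLP}.
\item[(iii)]
For a pseudo-Anosov map $\phi$, the complement of the singular orbits in the mapping torus has a finite ideal triangulation, called the veering triangulation.
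Its tetrahedra correspond to the flips in a sequence from a flat triangulation $\T$ to $\phi(\T)$~\cite{Ago11,Gue16}.
It is the same for all the first return maps in (ii)~\cite[\S2]{MT17}.
\end{enumerate}
Let $T$ be the largest number of tetrahedra among the veering triangulations of the finitely many fibered cones of $M$.
By Proposition~\ref{pro:flip}, a monodromy is a normal generator whenever the genus of its fiber satisfies $g\ge3$ and $\kappa g/(\log g)^2\ge T$.
The remaining classes have bounded Thurston norm, so there are only finitely many of them.
\end{proof}

\begin{remark}
The proof bounds the exceptions in terms of $T$ alone: their fibers have genus $O(T\log^2(T+1))$.
\end{remark}

\end{document}
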